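# A Combinatorial Strongly Polynomial Algorithm for the Nucleolus of Weighted Matching Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Könemann, Pashkovich and Toth computed the nucleolus of a weighted matching game in polynomial time with the ellipsoid method, and asked whether a combinatorial algorithm exists. We give one. We show that the least-core value of an $n$-player matching game with empty core is certified by at most $2n$ coalitions that cover all players equally often, and that $O(\log n)$ weighted matching computations find such coalitions. The nucleolus is then obtained from $O(n^2)$ shortest path and assignment computations. The algorithm is deterministic and strongly polynomial, and can be implemented in time $O(n^4\log^3 n)$. Up to logarithmic factors, this is the bound previously known for unit weights and for games with non-empty core.

## 1 Introduction

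Matching games describe markets in which value is created by pairs. The players are the vertices of an edge-weighted graph, and a coalition is worth the maximum weight of a matching among its members. The bipartite case is the assignment game of Shapley and Shubik [21]. General graphs arise in network bargaining and in kidney exchange; see the survey [3].

Outside the bipartite case the core may be empty, so that every division of the total value leaves some coalition with less than it could earn alone. The *least core* [16] minimizes the largest such shortfall. The *nucleolus* [19] refines this criterion lexicographically and selects a single allocation.

Solymosi and Raghavan [22] computed the nucleolus of an assignment game in time $O(n^4)$. Biró, Kern and Paulusma [4] extended this bound to all matching games with non-empty core. For unit weights, Kern and Paulusma [11] gave a polynomial algorithm and Hardwick [9] a combinatorial $O(n^4)$ one. The general case, raised in [7], was shown to be polynomial by Könemann, Pashkovich and Toth [13]. Their algorithm finds a relative interior point of the least core by the ellipsoid method and then solves a sequence of linear programs. They asked for a combinatorial algorithm, and the question is Open Problem 4 of [3]. Aziz and Csáji [1] recently answered the analogous question for the nucleon, a multiplicative variant, and record the question for the nucleolus as open.

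We answer it by building on an idea of Maggiorano, Sosso and Stauffer [15] for convex games. They refute a candidate least-core value with a Farkas certificate of a very special form: a family of $O(n)$ coalitions covering every player equally often, extracted from a sandwich test. Because such certificates have small integer coefficients, the search for the optimal value is short. The last certificate exhibits *essential coalitions*, which are tight on the whole least core and reduce the remaining problem.

Matching games are not convex, so the submodular tools that produce the certificates in [15] do not apply. Our work has three parts. First, we prove a half-integrality theorem which implies that certificates of the same form exist in matching games, and can be found by weighted matching in $O(n)$ copies of the graph. Second, we show that one such certificate reduces the nucleolus to a problem with $O(n^2)$ constraints on at most two variables each, together with the efficiency equation. Third, we solve this problem by the certificate-driven search of [15], observing that the efficiency equation affects the search in at most one round.

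#### Organization of the paper

Section 2 fixes notation and recalls an exchange property of matchings. Section 3 gives the reduction and states the main theorem. Section 4 computes the least core and its certificate. Section 5 solves the remaining rounds, and Section 6 derives a running time of $O(n^5\log n)$. Appendix A1 contains two routine proofs, and Appendix A2 lowers the running time to $O(n^4\log^3 n)$.

#### Remark

As in [1], we call an algorithm *combinatorial* if it uses graph routines and exact arithmetic, with no ellipsoid method or general linear programming solver. Linear programming duality appears only in our proofs. Running times count arithmetic operations and comparisons.

## 2 Definitions and preliminaries

*Standard facts on matchings, flows and polyhedra can be found in [20].*

Let $G=(N,E)$ be a simple graph with $n\ge2$ vertices and weights $w\in\mathbb{Q}_{\ge0}^E$. In the *matching game* $(N,v)$, the value $v(S)$ of a coalition $S\subseteq N$ is the maximum weight of a matching in $G[S]$. A maximum-weight matching in a graph with $n'$ vertices and $m'$ edges can be found in time $O(n'(m'+n'\log n'))$ [8]. We write $\chi_S$ for the incidence vector of $S$, $\chi_i$ for $\chi_{\{i\}}$, and $x(S)$ for $\sum_{i\in S}x_i$.

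A *preimputation* is a vector $x\in\mathbb{R}^N$ with $x(N)=v(N)$. The *excess* of $S$ is $e(S,x)=x(S)-v(S)$, and we put $\mu(x)=\min_{S\subseteq N}e(S,x)$. The *core* consists of the preimputations with $\mu(x)=0$.

The *prenucleolus* $\eta$ is the unique preimputation whose list of excesses, sorted non-decreasingly, is lexicographically largest. The *nucleolus* is defined in the same way among non-negative preimputations. We will see that $\eta\ge0$, so the two coincide. Deleting common entries from two sorted lists does not change their lexicographic order. This gives the observation behind the scheme of [16].

**Observation 1.** *Let $A$ be a set of preimputations containing $\eta$, and let $\mathcal S\neq\emptyset$ be the family of coalitions whose excess is not constant on $A$. Then $\eta$ maximizes $\min_{S\in\mathcal S}e(S,x)$ over $x\in A$.*

In particular, $\eta$ belongs to the set $L$ of optimal solutions of
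$$\varepsilon_0=\max\{\mu(x)\mid x(N)=v(N)\}.\tag{1}$$
If the core is empty, then $\varepsilon_0<0$ is the least-core value and $L$ is the least core. Otherwise $\varepsilon_0=0$ and $L$ is the core. We call a coalition *essential* if its excess is $\varepsilon_0$ throughout $L$.

For $\lambda\in[0,1]$ define
$$h(\lambda)=\max\Big\{\sum_{S\subseteq N} y_Sv(S)\ \Big|\ y\ge0,\ \sum_S y_S=1,\ \sum_S y_S\chi_S=\lambda\chi_N\Big\}.\tag{2}$$
By duality,
$$h(\lambda)=\min_{x\in\mathbb{R}^N}\big(\lambda x(N)-\mu(x)\big).\tag{3}$$
Let $Q(\lambda)\ne\emptyset$ be the set of minimizers in (3). For any optimal solution $y$ of (2), complementary slackness gives
$$Q(\lambda)=\{x\mid e(S,x)=\mu(x)\text{ whenever }y_S>0\}.\tag{4}$$
The function $\psi(\lambda)=\lambda v(N)-h(\lambda)$ is convex, and $\psi(0)=\psi(1)=0$. Dualizing (1) and using (3), we obtain
$$\varepsilon_0=\min_{\lambda\in[0,1]}\psi(\lambda),\qquad L=\{x\in Q(\lambda)\mid x(N)=v(N)\}\ \text{ for every minimizer }\lambda.\tag{5}$$

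For integers $0<\ell<k$, a *$(k,\ell)$-cover* is a list $S_1,\dots,S_k$ of coalitions in which every player occurs exactly $\ell$ times. Repetitions and the sets $\emptyset$ and $N$ are allowed. Its *value* is $\sum_jv(S_j)$. Giving each member weight $1/k$ yields a feasible solution of (2) for $\lambda=\ell/k$. Hence
$$\varepsilon_0\le\psi(\ell/k)\le\frac1k\Big(\ell\,v(N)-\sum_{j=1}^kv(S_j)\Big).\tag{6}$$
The cover is *certifying* if equality holds throughout. By (4) and (5), the members of a certifying cover are essential.

We need the familiar exchange along alternating paths, which underlies the theory of valuated delta-matroids [6], and a simple fact on two-variable equations. Both are proved in Appendix A1.

**Proposition 1.** *For any $S,T\subseteq N$, the set $S\triangle T$ has a partition $\mathcal B(S,T)$ into blocks of size one or two such that*
$$v(S\triangle Z)+v(T\triangle Z)\ge v(S)+v(T)\quad\text{for every union $Z$ of blocks,}\tag{7}$$
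$$e(T,x)-e(S,x)\ge\sum_{X\in\mathcal B(S,T)}\big(e(S\triangle X,x)-e(S,x)\big)\quad\text{for every }x\in\mathbb{R}^N.\tag{8}$$
*The partition can be read off from maximum-weight matchings of $G[S]$ and $G[T]$.*

**Lemma 1.** *The solution space of a system of equations of the forms $d_i=0$ and $d_i=\pm d_{i'}$ has a basis of $\{0,\pm1\}$-vectors with disjoint supports. Such a basis can be found by graph search.*

## 3 A reduction to the neighbours of an essential coalition

Fix $\lambda\in(0,1)$, an optimal solution $y$ of (2), and a coalition $R$ with $y_R>0$. Let $\mathcal X$ be the family of subsets of $N$ of size one or two. For $X\in\mathcal X$ put
$$a_X=\chi_{R\triangle X}-\chi_R,\qquad b_X=v(R\triangle X)-v(R),$$
$$\sigma_X(x)=a_X\cdot x-b_X=e(R\triangle X,x)-e(R,x).$$
The vector $a_X$ has entries $\pm1$ on $X$ and $0$ elsewhere. For every coalition $T$,
$$\chi_T-\chi_R=\sum_{X\in\mathcal B(R,T)}a_X.\tag{9}$$
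Let $\mathcal F_0$ be the union of the families $\mathcal B(R,S)$ over all $S$ with $y_S>0$.

The next two propositions are counterparts of the compact formulations in [13]. Those are built from a relative interior point of the least core, whereas ours need only $y$.

**Proposition 2.** *The following hold.*

1. *$Q(\lambda)=\{x\mid\sigma_X(x)\ge0\ \ \forall X\in\mathcal X,\quad \sigma_X(x)=0\ \ \forall X\in\mathcal F_0\}$.*
2. *$Q(\lambda)\subseteq[0,v(N)]^N$.*
3. *$\chi_R$ lies in the span of $\chi_N$ and the vectors $a_X$ with $X\in\mathcal F_0$.*

*Proof.* 1. Let $x\in Q(\lambda)$. By (4), $R$ has minimum excess, so all $\sigma_X(x)$ are non-negative. If $y_S>0$, then (4) and (8) give $0\ge\sum_{X\in\mathcal B(R,S)}\sigma_X(x)$, so each term vanishes.

Conversely, let $x$ satisfy the system. By (8), $e(R,x)=\mu(x)$. Take any $x^0\in Q(\lambda)$. Then $x-x^0$ is orthogonal to $a_X$ for all $X\in\mathcal F_0$. If $y_S>0$, it follows from (9) that
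$$e(S,x)-e(R,x)=e(S,x^0)-e(R,x^0)=0.$$
Hence $x\in Q(\lambda)$ by (4).

2. Let $x\in Q(\lambda)$ and $i\in N$. Since $0<\lambda<1$, the support of $y$ contains coalitions $S\ni i$ and $T\not\ni i$. Both have minimum excess, so
$$0\le v(T\cup\{i\})-v(T)\le x_i\le v(S)-v(S\setminus\{i\})\le v(N).$$

3. We have $\lambda\chi_N-\chi_R=\sum_Sy_S(\chi_S-\chi_R)$. Now apply (9). ∎

Suppose from now on in this section that $y$ comes from a certifying cover, whose existence is proved in Section 4. Then $R$ is essential and $\eta\in L\subseteq Q(\lambda)$. In particular $\eta\ge0$.

We maintain a family $\mathcal F$ with $\mathcal F_0\subseteq\mathcal F\subseteq\mathcal X$ for which the numbers $c_X=\sigma_X(\eta)$, $X\in\mathcal F$, are known. Thus $\eta$ lies in the affine space
$$A=\{x\mid x(N)=v(N),\ \ \sigma_X(x)=c_X\ \ \forall X\in\mathcal F\}.$$
To *close* $\mathcal F$ is to add every $X$ for which $\sigma_X$ is constant on $A$, with that constant as $c_X$. For a closed family $\mathcal F\ne\mathcal X$ define
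$$P(\delta)=\{x\in\mathbb{R}^N\mid\sigma_X(x)=c_X\ \ \forall X\in\mathcal F,\quad\sigma_X(x)\ge\delta\ \ \forall X\in\mathcal X\setminus\mathcal F\},$$
$$\delta^*=\max\{\delta\mid P(\delta)\text{ contains a preimputation}\}.$$
Proposition 2 gives $\eta\in P(0)\subseteq Q(\lambda)$, and $\sigma_X\le3v(N)$ on $Q(\lambda)$. Hence $\delta^*\ge0$, and $P(\delta)=\emptyset$ for $\delta>3v(N)$.

**Proposition 3.** *We have $\eta\in P(\delta^*)$.*

*Proof.* Let $\mathcal S$ be the family of coalitions whose excess is not constant on $A$. By part 3 of Proposition 2, the excess of $R$ is constant on $A$, and it equals $e(R,\eta)=\varepsilon_0$. As $\mathcal F$ is closed, $R\triangle X\in\mathcal S$ for all $X\in\mathcal X\setminus\mathcal F$.

Let $x\in P(0)$ be a preimputation and let $T\in\mathcal S$. By (9), some block $X\in\mathcal B(R,T)$ is not in $\mathcal F$. All terms on the right of (8) for the pair $(R,T)$ are non-negative, so $e(T,x)\ge\varepsilon_0+\sigma_X(x)=e(R\triangle X,x)$. Therefore
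$$\min_{T\in\mathcal S}e(T,x)=\varepsilon_0+\min_{X\notin\mathcal F}\sigma_X(x).$$
Apply this to $\eta$ and to a preimputation in $P(\delta^*)$. Observation 1 gives $\min_{X\notin\mathcal F}\sigma_X(\eta)\ge\delta^*$. ∎

This leads to the following procedure.

> **Algorithm 1** (Nucleolus)
>
> **Input:** a graph $G=(N,E)$ with weights $w$.
> **Output:** the nucleolus $\eta$.
>
> 1. Compute a certifying cover and let $R$ be one of its members.
> 2. Compute $\mathcal F_0$ and all $b_X$. Set $\mathcal F\leftarrow\mathcal F_0$ with all $c_X\leftarrow0$, and close $\mathcal F$.
> 3. **While** $\mathcal F\ne\mathcal X$, perform a *round*:
>    - (a) Compute $\delta^*$ and a non-empty family $\mathcal T\subseteq\mathcal X\setminus\mathcal F$ such that $\sigma_X(x)=\delta^*$ for all $X\in\mathcal T$ and all preimputations $x\in P(\delta^*)$.
>    - (b) Add each $X\in\mathcal T$ to $\mathcal F$ with $c_X\leftarrow\delta^*$, and close $\mathcal F$.
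> 4. **Return** the unique point of $A$.

By Proposition 3, each round preserves the invariant $c_X=\sigma_X(\eta)$. Each round also lowers the dimension of $A$, so there are at most $n-1$ rounds. At the end $\mathcal F$ contains all singletons, and so $A=\{\eta\}$. Sections 4 and 5 implement steps 1 and 3(a), which gives our main result.

**Theorem 1.** *The nucleolus of a weighted matching game can be computed by a deterministic, combinatorial, strongly polynomial algorithm. The algorithm runs in time $O(n^5\log n)$ with weighted matching as a black box, and has an implementation running in time $O(n^4\log^3n)$.*

## 4 The least core of matching games through weighted matching

We first evaluate $h$ at a given fraction. We then show that fractions with denominator at most $n$ suffice to minimize $\psi$.

### 4.1 Half-integrality of covers

For the unit-weight triangle, $h(1/2)=3/4$, while every $(2,1)$-cover has value at most $1$. Thus $h(p/q)$ need not be attained by a $(q,p)$-cover. We show that doubling the cover is always enough. The chain of exchanges in the proof is of the kind used for sums of jump systems [5, 12]; see [14] for related results on their convex hulls.

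**Theorem 2.** *For all integers $0<p<q$, the maximum value of a $(2q,2p)$-cover is $2q\,h(p/q)$.*

*Proof.* Let $\lambda=p/q$. By (2), no $(2q,2p)$-cover has a larger value.

Problem (2) has a rational optimal solution. So we can fix an integer $r\ge1$ for which some $(rq,rp)$-cover has value $rq\,h(\lambda)$, the largest value possible. An *arrangement* is such a cover, split into $r$ groups of $q$ coalitions each. The *deviation* of a group $(S_1,\dots,S_q)$ is the integer vector $\sum_j\chi_{S_j}-p\chi_N$. The deviations of the $r$ groups sum to zero. Call an arrangement *minimal* if the sum of the $\ell_1$-norms of its deviations is as small as possible.

*Claim.* Suppose two groups of a minimal arrangement have deviations $f$ and $f'$ with $f_i>0>f'_i$. Then there is a minimal arrangement with the same deviations, except that $f_i$ and $f'_i$ are both negated.

Let the groups be $(S_1,\dots,S_q)$ and $(T_1,\dots,T_q)$. To *swap* a block $X\in\mathcal B(S_j,T_j)$ is to replace $(S_j,T_j)$ by $(S_j\triangle X,T_j\triangle X)$. Swapping any collection of blocks preserves the number of occurrences of each player. By (7) it does not decrease the value, so the result is again an arrangement.

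A *token* of player $u$ is a pair $(u,j)$ with $u\in S_j\triangle T_j$. It is *positive* if $u\in S_j$ and *negative* otherwise. When its block is swapped, a positive token lowers $f_u$ by one and raises $f'_u$ by one, and a negative token does the opposite. The number of positive tokens of $u$ minus the number of negative ones is $f_u-f'_u$. For each $u$, *link* positive tokens of $u$ to negative tokens of $u$ in as many disjoint pairs as possible. Every unlinked token of $u$ then has the sign of $f_u-f'_u$, and this difference is non-zero if such a token exists.

Consider the graph on the tokens whose edges are the links and the two-element blocks. Each token meets at most one edge of each kind. Player $i$ has an unlinked positive token, and its component is a path starting at that token. Swap all blocks whose tokens lie on this path. The effects of linked tokens cancel. The first token lowers $f_i$ and raises $f'_i$, which reduces the total norm by two. The path contains at most one other unlinked token, so there are three cases.

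- There is no other unlinked token. Then the total norm decreases, contradicting minimality.
- The other unlinked token belongs to a player $u\ne i$. It lowers the larger of the distinct integers $f_u,f'_u$ by one and raises the smaller by one. This does not increase $|f_u|+|f'_u|$, so the total norm again decreases.
- The other unlinked token belongs to $i$. Then it is positive, and the only change is that $(f_i,f'_i)$ becomes $(f_i-2,f'_i+2)$. The total norm decreases unless $f_i=1$ and $f'_i=-1$.

Hence the last case occurs with $f_i=1$ and $f'_i=-1$, and the new arrangement is minimal. This proves the claim.

Now take a minimal arrangement, and let $f$ be the deviation of its first group. If $f_i\ne0$, the deviation of some other group has the opposite sign at $i$. The claim, which is symmetric in the two groups, lets us negate $f_i$ without changing the other coordinates of $f$. Doing this for each non-zero coordinate in turn gives an arrangement whose first group has deviation $-f$.

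The first groups of the initial and final arrangements together form a $(2q,2p)$-cover. Let $x\in Q(\lambda)$. Both arrangements give optimal solutions of (2), so by (4) every member of this cover has excess $\mu(x)$. Its value is therefore $2p\,x(N)-2q\,\mu(x)=2q\,h(\lambda)$. ∎

A cover of maximum value is found by one matching computation. Let $H(k,\ell)$ consist of $k$ disjoint copies of $G$ and, for each player $i$, of $k-\ell$ new vertices called the *absorbers* of $i$. Each absorber of $i$ is joined to all $k$ copies of $i$ by edges of weight $W=v(N)+1$.

**Proposition 4.** *Take a maximum-weight matching of $H(k,\ell)$, and let $S_j$ be the set of players whose $j$-th copy is not matched to an absorber. Then $S_1,\dots,S_k$ is a $(k,\ell)$-cover of maximum value.*

*Proof.* If an absorber of $i$ were exposed, some copy of $i$ would not be matched to an absorber. Rematching that copy to the exposed absorber would increase the weight, as $W$ exceeds every weight in $G$. So all absorbers are matched, and the $S_j$ form a $(k,\ell)$-cover. Conversely, every $(k,\ell)$-cover arises in this way from matchings that cover all absorbers. The heaviest of these has weight $n(k-\ell)W$ plus the value of the cover. ∎

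### 4.2 Searching for the optimal fraction

**Proposition 5.** *The function $\psi$ has a minimizer $p/q$ with $0<p<q\le n$.*

*Proof.* If $\varepsilon_0=0$, then $\psi$ is convex, non-negative and zero at both ends of $[0,1]$. It is then identically zero, and we take $1/2$.

Let $\varepsilon_0<0$. The smallest minimizer $\lambda$ of $\psi$ lies in $(0,1)$, and $h$ is not affine in any neighbourhood of $\lambda$. The polyhedron $\{(x,\varepsilon)\mid\varepsilon\le e(S,x)\ \forall S\subseteq N\}$ contains no line. So in (3) we may restrict $x$ to a finite set independent of $\lambda$, given by the vertices of this polyhedron. It follows that two affine functions in (3) with different slopes attain the minimum at $\lambda$. In other words, $x(N)$ is not constant on $Q(\lambda)$.

Apply Proposition 2 with any optimal $y$ and any $R$ in its support. Then $Q(\lambda)$ is a polytope, so it has an edge whose direction $d$ satisfies $d(N)\ne0$. This direction spans the solution space of the equations $a_X\cdot d=0$ given by the constraints that are tight on the edge. By Lemma 1 we may take $d\in\{0,\pm1\}^N$. On $Q(\lambda)$ the function $\lambda x(N)-e(R,x)$ is constant, by (3) and (4). Hence $\lambda=d(R)/d(N)$, and $|d(N)|\le n$. ∎

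We obtain an analogue for matching games of the certificates of [15].

**Theorem 3.** *For every weighted matching game,*
$$\varepsilon_0=\min\Big\{\frac1k\Big(\ell\,v(N)-\sum_{j=1}^kv(S_j)\Big)\ \Big|\ 0<\ell<k\le2n,\ \ S_1,\dots,S_k\text{ a }(k,\ell)\text{-cover}\Big\}.$$
*A cover attaining the minimum can be found by $O(\log n)$ weighted matching computations in graphs with $O(n^2)$ vertices and $O(n^3)$ edges.*

*Proof.* The formula follows from (6), Proposition 5 and Theorem 2. Let $\lambda_1<\lambda_2<\cdots$ be the $O(n^2)$ fractions in $(0,1)$ with denominator at most $n$. By convexity, the indices $j$ with $\psi(\lambda_{j+1})<\psi(\lambda_j)$ form an initial segment. Binary search therefore finds a minimizer with $O(\log n)$ evaluations of $\psi$. By Theorem 2 and Proposition 4, a maximum-weight matching of $H(2q,2p)$ yields $\psi(p/q)$ and a cover attaining it. ∎

The bound $2n$ is tight up to a factor of two. For the unit-weight cycle of odd length $n$, the uniform preimputation lies in $L$, and its coalitions of minimum excess have size $n-1$. So every certifying cover has $\ell/k=(n-1)/n$.

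## 5 Solving a round combinatorially

We now implement step 3(a) of Algorithm 1. We begin with a test for a given $\delta\ge0$, and then use its certificates to find $\delta^*$.

### 5.1 A sandwich test

The polytope $P(\delta)$ contains a preimputation exactly when it is non-empty and
$$\min_{x\in P(\delta)}x(N)\le v(N)\le\max_{x\in P(\delta)}x(N).$$
Aziz and Csáji [1] test such conditions by network flows on signed copies of the variables. We use the same construction, and in addition keep track of the certificates and their slopes.

Write each equation of $P(\delta)$ as two inequalities, and multiply the inequalities with $|X|=1$ by two. Every inequality then has the form
$$(\alpha-\beta)\cdot x\ge b+t\delta,\qquad\alpha,\beta\in\{\pm\chi_i\mid i\in N\},\quad t\in\{0,1,2\},\tag{10}$$
where $t>0$ exactly when it comes from a set $X\notin\mathcal F$. Let $D$ be the digraph on the $2n$ nodes $\pm\chi_i$ that has, for each inequality (10), the arcs $\beta\to\alpha$ and $-\alpha\to-\beta$, both of length $b+t\delta$.

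A *certificate of type $\kappa$* is a multiset $Y$ of arcs whose vectors "head minus tail" sum to $\kappa\chi_N$. Let $b(Y)$ and $t(Y)$ be the sums of the coefficients $b$ and $t$ over $Y$, and put
$$g_Y(\delta)=b(Y)+t(Y)\,\delta-\kappa\,v(N).$$
For a preimputation $x\in P(\delta)$, summing (10) over $Y$ shows that
$$-g_Y(\delta)\text{ is the total slack at $x$ of the inequalities in $Y$; in particular }g_Y(\delta)\le0.\tag{11}$$

We use three finite families of certificates.

- $\mathcal Y_0$ consists of the unions of node-disjoint directed cycles, including the empty union. These have type $0$ and $t(Y)\le4n$.
- $\mathcal Y_+$ consists of the sums of $n$ simple directed paths, one starting at each node $-\chi_i$ and one ending at each node $\chi_i$. These have type $2$ and $t(Y)\le4n^2$.
- $\mathcal Y_-$ is defined like $\mathcal Y_+$, with starts and ends exchanged. These have type $-2$ and $t(Y)\le4n^2$.

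For $s\in\{0,+,-\}$ let $g_s=\max_{Y\in\mathcal Y_s}g_Y$. Each $g_s$ is non-decreasing.

**Proposition 6.** *Let $\delta\ge0$. Then $P(\delta)\ne\emptyset$ if and only if $g_0(\delta)\le0$, and in that case*
$$g_+(\delta)=2\Big(\min_{x\in P(\delta)}x(N)-v(N)\Big),\qquad g_-(\delta)=2\Big(v(N)-\max_{x\in P(\delta)}x(N)\Big).$$
*A certificate attaining $g_0(\delta)$ can be found in time $O(n^3)$. The same holds for $g_+(\delta)$ and $g_-(\delta)$ when $g_0(\delta)\le0$.*

*Proof.* A *potential* is a function $\pi$ on the nodes such that, on every arc, $\pi(\text{head})-\pi(\text{tail})$ is at least the length. A point $x\in P(\delta)$ gives the potential $\pi(\alpha)=\alpha\cdot x$. Conversely, given a potential $\pi$, put $x_i=(\pi(\chi_i)-\pi(-\chi_i))/2$. Averaging the conditions on the two arcs of (10) shows that $x\in P(\delta)$. A potential exists if and only if no directed cycle has positive length, which proves the first assertion.

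In both directions of this correspondence, $2x(N)=\sum_i(\pi(\chi_i)-\pi(-\chi_i))$. The minimum of this sum over all potentials is finite, because $P(\delta)\subseteq Q(\lambda)$ is bounded. By duality, it equals the maximum length of an uncapacitated flow with unit supply at each $-\chi_i$ and unit demand at each $\chi_i$. An integral optimal flow decomposes into a member of $\mathcal Y_+$ and cycles. The cycles have non-positive length and can be dropped. This gives the formula for $g_+$, and that for $g_-$ is symmetric.

Computing $g_0(\delta)$ is an assignment problem on the nodes of $D$, with loops of length zero added. If there is no positive cycle, we compute longest paths between all pairs of nodes. Each of $g_+(\delta)$ and $g_-(\delta)$ is then an assignment problem between starts and ends. ∎

### 5.2 A certificate-driven search for $\delta^*$

As in [15], we replace an infeasible candidate by the bound that its most violated certificate provides. This is a discrete Newton method [18].

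> **Algorithm 2** (One round)
>
> **Input:** a closed family $\mathcal F\ne\mathcal X$, with the numbers $b_X$ and $c_X$.
> **Output:** $\delta^*$ and a family $\mathcal T$ as in step 3(a) of Algorithm 1.
>
> 1. Set $\delta\leftarrow3v(N)+1$.
> 2. **For** $s=0,+,-$ in this order, **while** $g_s(\delta)>0$:
>    - choose $Y\in\mathcal Y_s$ with $g_Y(\delta)=g_s(\delta)$, and replace $\delta$ by the root of $g_Y$.
> 3. Let $\mathcal T$ consist of the sets $X\notin\mathcal F$ that contribute an arc to the last $Y$ chosen.
> 4. **Return** $\delta$ and $\mathcal T$.

**Proposition 7.** *Algorithm 2 is correct. It makes at most $4n$ updates with $s=0$, and at most $4n^2$ with each of $s=+$ and $s=-$.*

*Proof.* We maintain $\delta\ge\delta^*$. When $Y$ is chosen, (11) gives $g_Y(\delta^*)\le0<g_Y(\delta)$. So $t(Y)>0$, and the root $\delta'$ of $g_Y$ lies in $[\delta^*,\delta)$. If the same loop next chooses $Y'$, then
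$$g_{Y'}(\delta')>0=g_Y(\delta')\qquad\text{and}\qquad g_{Y'}(\delta)\le g_Y(\delta).$$
Subtracting gives $t(Y')<t(Y)$. The slopes are positive integers, so the bounds on the number of updates follow.

Since $\delta$ only decreases, the inequality $g_s(\delta)\le0$ persists after loop $s$ ends. By Proposition 6, the final $P(\delta)$ contains a preimputation, so $\delta=\delta^*$.

At least one certificate is chosen, because $P(3v(N)+1)=\emptyset$. The last one has $t(Y)>0$, so $\mathcal T\ne\emptyset$. It also has $g_Y(\delta^*)=0$. By (11), all its inequalities are tight at every preimputation in $P(\delta^*)$. ∎

The two longer loops are needed only once.

**Proposition 8.** *Updates with $s\ne0$ occur in at most one round of Algorithm 1.*

*Proof.* In a round with such an update, the last certificate $Y$ has type $\pm2$. All its arcs come from sets in $\mathcal F\cup\mathcal T$. In every later round, $\chi_N$ therefore lies in the span of $\{a_X\mid X\in\mathcal F\}$, and the equations of $P(\delta)$ imply $x(N)=\eta(N)=v(N)$. By Proposition 6, $g_+(\delta)=g_-(\delta)=0$ once the loop for $s=0$ has ended. ∎

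## 6 Complexity

We now prove the first bound of Theorem 1. By Theorem 3 and [8], step 1 of Algorithm 1 takes time $O(n^5\log n)$. Step 2 solves $O(n^2)$ matching problems in subgraphs of $G$, in time $O(n^5)$. By Propositions 7 and 8, all rounds together evaluate the functions $g_s$ only $O(n^2)$ times, again in time $O(n^5)$.

To close $\mathcal F$, use Lemma 1 to find a basis $d^1,\dots,d^r$ of $\{d\mid a_X\cdot d=0\ \forall X\in\mathcal F\}$. Then $\sigma_X$ is constant on $A$ if and only if $(a_X\cdot d^j)_j$ is a scalar multiple of $(d^j(N))_j$. The constant is the value of $\sigma_X$ at any point of $A$. To find such a point, solve the equations of $\mathcal F$ by substitution along the same graph search, with the free parameters set to zero. If necessary, add a multiple of one $d^j$ with $d^j(N)\ne0$ to reach $x(N)=v(N)$. Closing thus takes time $O(n^3)$, and the total is $O(n^5\log n)$.

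It remains to bound the size of the numbers. After clearing denominators, we may assume that $w$ is integral, so all matching problems above have integer weights. Each candidate $\delta$ after the first is the root of some $g_Y$, whose slope is an integer of order $O(n^2)$. Closing involves only divisions by $2$ and by one integer $|d^j(N)|\le n$. A round therefore multiplies the common denominator of the $c_X$ by $O(n^3)$, and this denominator never exceeds $n^{O(n)}$. All $c_X$ and all candidates lie in $[0,3v(N)+1]$. Hence all numbers have polynomial encoding length, and the algorithm is strongly polynomial.

The second bound of Theorem 1 is proved in Appendix A2.

## A1 Proofs

*Proof of Proposition 1.* Let $M$ and $M'$ be maximum-weight matchings of $G[S]$ and $G[T]$. Each component $C$ of the graph $(N,M\cup M')$ is a cycle or a path, possibly a single vertex. A vertex of $S\triangle T$ has degree at most one in this graph, so $X_C=V(C)\cap(S\triangle T)$ has at most two elements. The blocks are the non-empty sets $X_C$.

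Exchange $M$ and $M'$ on a set of components, and let $Z$ be the union of the corresponding sets $X_C$. The results are matchings of $G[S\triangle Z]$ and $G[T\triangle Z]$ with the same total weight as before. This proves (7).

Exchanging on a single component $C$ gives
$$v(S\triangle X_C)-v(S)\ge w(M'\cap E(C))-w(M\cap E(C)),$$
where the left side is zero if $X_C=\emptyset$. Summing over all components gives
$$\sum_{X\in\mathcal B(S,T)}\big(v(S\triangle X)-v(S)\big)\ge v(T)-v(S).$$
Since $\sum_{X\in\mathcal B(S,T)}(x(S\triangle X)-x(S))=x(T)-x(S)$, inequality (8) follows. ∎

*Proof of Lemma 1.* Join two variables when they share an equation. In each component, a spanning tree expresses every variable as $\pm d_i$ for a root $i$. The remaining equations of the component either hold identically or force $d_i=0$. Each component of the first kind contributes one basis vector. ∎

## A2 An implementation in time $O(n^4\log^3 n)$

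A *structured solution* of a weighted matching problem consists of a matching, nested blossoms with respect to it, and feasible non-negative dual values on vertices and blossoms. All matching edges and all edges forming the blossoms must be tight, and exposed vertices must have dual value zero. Edmonds' algorithm returns such a solution.

We use the standard reoptimization result [2, 8]: after a vertex is inserted with arbitrary incident edges, one search of Edmonds' algorithm restores a structured solution, in time $O(m'+n'\log n')$ on a graph with $n'$ vertices and $m'$ edges. Deleting a vertex is simulated by inserting a pendant neighbour whose edge is heavier than all original edges.

**Step 2 of Algorithm 1.** Starting from a structured solution for $G[R]$, each $b_X$ needs at most two searches. All $b_X$ are thus found in time $O(n^4)$, and so is $\mathcal F_0$ for a cover with $O(n)$ members. More generally, suppose we have a $(k,\ell)$-cover of value $k\,h(\ell/k)$ with $k=O(n)$. In time $O(n^4)$ we obtain the system of Proposition 2. A potential, as in Proposition 6, then gives a point of $Q(\ell/k)$.

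**Step 1 of Algorithm 1.** We solve $H(2q,2p)$ recursively. The case $(p,q)=(1,2)$ is solved directly in time $O(n^3)$. Otherwise put
$$p'=\lceil p/2\rceil,\qquad q'=p'+\lceil(q-p)/2\rceil\le q/2+1.$$
By recursion and Theorem 2, we obtain a $(2q',2p')$-cover of value $2q'h(p'/q')$, and from it a point $x\in Q(p'/q')$. List this cover twice, as $S_1,\dots,S_{4q'}$, and let $M_j$ be a maximum-weight matching of $G[S_j]$. We turn these data into a structured solution for $H(4q',4p')$.

Compute a structured solution for $G$ with weights $w'(ii')=w(ii')-x_i-x_{i'}$. Every matching $M$ satisfies $w'(M)\le-e(V(M),x)\le-\mu(x)$, while (4) gives
$$w'(M_j)=-\mu(x)+x(S_j\setminus V(M_j)).$$
As $x\ge0$, each $M_j$ is optimal for $w'$, and $x$ vanishes on $S_j\setminus V(M_j)$. Every vertex is missed by some $M_j$, so all vertex duals are zero.

Discard outermost blossoms of dual value zero until none is left. By complementary slackness, $M_j$ uses only tight edges, and matches all but one vertex of each remaining outermost blossom inside that blossom. Make this vertex the base, and replace the part of $M_j$ inside the blossom by the corresponding matching of blossom edges. The set of covered vertices does not change.

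In the $j$-th copy of $G$, use this matching, these blossoms with their duals, and the vertex duals $x_i$. Match the copies of $i$ with $i\notin S_j$ to the absorbers of $i$, and give these absorbers the dual value $W-x_i>0$. This is a structured solution for $H(4q',4p')$.

The graph $H(2q,2p)$ arises from $H(4q',4p')$ by deleting at most four copies of $G$ and at most two absorbers per player. This takes $O(n)$ searches of cost $O(n^3)$ each. Each of the $O(\log n)$ levels of the recursion therefore costs $O(n^4)$, and the binary search of Theorem 3 takes time $O(n^4\log^2n)$.

**Step 3(a) of Algorithm 1.** Consider a loop of Algorithm 2 that is entered, and let $\bar\delta\geq0$ be the largest $\delta$ with $g_s(\delta)\le0$. The correctness argument of Proposition 7 and the proof of Proposition 8 require only that the loop ends with $\bar\delta$ and with a certificate $Y$ of the corresponding type satisfying $g_Y(\bar\delta)=0<t(Y)$. We compute these directly.

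Let $s=0$. Subdivide the $O(n)$ arcs with $t=2$, so that all slopes are $0$ or $1$. The arcs of slope $0$ contain no positive cycle, since $P(0)\ne\emptyset$. Form the digraph whose arcs represent an arc of slope $1$ followed by a longest path of slope $0$, with lengths given by $b$, keeping the longest among parallel arcs. Its maximum cycle mean is $-\bar\delta$, and an optimal cycle expands to the required certificate. Karp's algorithm [10] finds it in time $O(n^3)$.

Let $s\ne0$. Such a loop is entered in at most one round, at a value $\delta_1>\bar\delta$ with $g_0(\delta_1)\le0$. We use Megiddo's parametric search [17]. For $\delta\in[0,\delta_1]$, the flow in the proof of Proposition 6 can be computed by $n$ successive longest augmenting paths. Each path is found by $O(\log n)$ squarings of a $(\max,+)$-matrix of order $O(n)$, with ties broken in favour of fewer arcs. This computation makes $O(n\log^2n)$ batches of $O(n^3)$ independent comparisons between affine functions of $\delta$.

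We simulate it at a point immediately to the right of the unknown $\bar\delta$. A comparison is decided by locating the crossing point of its two functions relative to $\bar\delta$. This is immediate for points outside $[0,\delta_1]$, and otherwise takes one evaluation of $g_s$. By repeatedly testing the median crossing point, $O(\log n)$ evaluations decide a whole batch. The total time is $O(n^4\log^3n)$. The resulting flow $Y$ is a certificate with $g_Y=g_s>0$ immediately to the right of $\bar\delta$. By continuity $g_Y(\bar\delta)=0$, and hence $t(Y)>0$.

The slopes of all these certificates are still $O(n^2)$, so the bounds on encoding lengths in Section 6 remain valid. This completes the proof of Theorem 1. ∎
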